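\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cYhat}{\widehat{\mathcal{Y}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\obar}{\overline{\omega}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\euc}{\mathrm{euc}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
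\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem*{exa}{Example}

\title[CSCK metrics on smoothings]{A short construction of constant scalar
curvature K\"ahler metrics on smoothings of orbifold surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biquard and Rollin proved that a constant scalar curvature K\"ahler metric on
a surface with singularities of class $T$ and without holomorphic vector
fields persists on non degenerate smoothings. We give a short proof, which
also removes one of the hypotheses. It uses no Fredholm theory on noncompact
spaces. The key point is a uniform bound for an exact $2$-form in terms of its
selfdual part, obtained from Stokes' formula.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact connected normal complex surface $\cX$, carrying an
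orbifold K\"ahler metric of constant scalar curvature (CSCK). We assume that
each singular point is of class $T$: it is modelled on $\CC^2/\Gamma$, where
$\Gamma$ is a finite subgroup of $\SU_2$, or a cyclic group of type
$\frac1{dn^2}(1,dna-1)$ with $a$ prime to $n$. These are the quotient
singularities which have a $\QQ$-Gorenstein smoothing \cite{KS}.

In the absence of holomorphic vector fields, one expects the smooth surfaces
close to $\cX$ to inherit a CSCK metric. For resolutions this goes back to
Arezzo and Pacard \cite{AP}. For smoothings, a result of this kind was
announced by \c{S}uvaina \cite{Suv}, and Spotti \cite{Spo} treated nodal
K\"ahler-Einstein Del Pezzo surfaces. The general theorem, under a non
degeneracy condition, is due to Biquard and Rollin \cite{BR}. Since the
complex structure varies, they cannot glue K\"ahler potentials, and most of
their analysis goes into finding a first approximate K\"ahler metric in the
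given class.

The purpose of this article is to give a much shorter proof of their theorem.
A single elementary estimate produces the approximate K\"ahler metric, and the
same estimate, together with the maximum principle, controls the linearized
CSCK equation.

\subsection{CSCK metrics}\label{sec:statement}
We start from a family over a disc, with central fiber $\cX$, of one of two
kinds:
\begin{itemize}
\item a $\QQ$-Gorenstein smoothing;
\item an arbitrary flat deformation, if $\cX$ has only rational double points.
\end{itemize}

Let us describe the family near a singular point $x$. Put
$\Gamma_0=\Gamma\cap\SU_2$ and $G=\Gamma/\Gamma_0$. Let $\fh$ be the real
Cartan algebra and $W$ the Weyl group of the ADE type of $\Gamma_0$. The
semi-universal deformation of $\CC^2/\Gamma_0$ has base $\fh_\CC/W$. Its
pull-back $\cY\to\fh_\CC$ has a simultaneous minimal resolution
$\cYhat\to\fh_\CC$, whose fibers have real $2$-cohomology $\fh$. If
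$G=\ZZ_n$ is nontrivial, the type is $A_{dn-1}$, and we keep only the subspace
$\fh_\CC^G\simeq\CC^d$ parameterizing the $G$-invariant surfaces
$w_1w_2=\prod_{j=1}^d(w_3^n-a_j^n)$, and the subspace $\fh^G\simeq\RR^{d-1}$
of invariant cohomology classes on the smooth ones. By \cite{KaS,KS}, after a
base change $t\mapsto t^m$, which we take to be the same for all singular
points, the family is isomorphic near $x$ to the pull-back of $\cY/G$ by a
holomorphic germ $t\mapsto\zeta_c(t)\in\fh_\CC^G$ vanishing at $0$.

From now on $t>0$ is real and small. We denote by $M_t$ the fiber over $t$ in
the first case, and its minimal resolution in the second. Let $\cX^*$ be the
smooth locus of $\cX$. The links $S^3/\Gamma$ are rational homology spheres,
so the Mayer-Vietoris sequence gives $H^2(\cX,\RR)=H^2(\cX^*,\RR)$ and
\begin{equation}\label{eq:MV}
H^2(M_t,\RR)=H^2(\cX^*,\RR)\oplus\bigoplus_{x\text{ singular}}\fh_x^{G_x}.
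\end{equation}
We say that classes $\Omega_t\in H^2(M_t,\RR)$ \emph{degenerate to}
$\Omega_0\in H^2(\cX,\RR)$ if, in this fixed vector space, $t\mapsto\Omega_t$
is smooth up to $t=0$, with value $(\Omega_0,0)$ there. Let $\zeta_r(t)$ be
the component of $\Omega_t$ at $x$, and put
$$\zeta(t)=(\zeta_r(t),\zeta_c(t))\in\fh^G\oplus\fh_\CC^G.$$
Each root $\theta$ defines a \emph{wall}
$\{\theta(\zeta_r)=\theta(\zeta_c)=0\}$ in this space.

\begin{dfn}\label{df:nd}
The family $(M_t,\Omega_t)$ is \emph{non degenerate} at $x$ if
$\zeta(t)=t^p\dot\zeta+O(t^{p+1})$ for an integer $p=p_x\geq1$ and a vector
$\dot\zeta$ lying on no wall.
\end{dfn}

\begin{theointro}\label{th:main}
Let $\cX$ and $M_t$ be as above, and assume that
\begin{itemize}
\item $\cX$ has an orbifold CSCK metric $\obar$, and no nonzero holomorphic
vector field;
\item $\Omega_t$ is a family of K\"ahler classes on $M_t$ degenerating to
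$[\obar]$;
\item $(M_t,\Omega_t)$ is non degenerate at every singular point.
\end{itemize}
Then $\Omega_t$ contains a CSCK metric $\tilde\omega_t$ for all small $t>0$.
As $t\to0$, these metrics converge smoothly to $\obar$ on compact subsets of
$\cX^*$. Near a singular point, $t^{-p}\tilde\omega_t$ converges smoothly on
compact sets to an ALE K\"ahler Ricci flat surface, the tangent graviton of
\S\ref{sec:tangent}.
\end{theointro}

Theorems B and C of \cite{BR} are this statement for the two kinds of
families, with the additional hypothesis $p\leq m$. Theorem A of \cite{BR} is
a special case of their Theorem B: there $\Omega_t$ is a smooth function of
$t^m$, and $\zeta_c$ vanishes to order at most $m$, with a leading coefficient
annihilated by no root. Thus all three results are covered. We do not return
to the application to Hamiltonian stationary spheres, which is derived in
\cite{BR} from the convergence to the graviton.

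\begin{exa}
At a point of type $A_1$ or $\frac1{n^2}(1,na-1)$, the walls are reduced to
the origin, so every $\QQ$-Gorenstein smoothing satisfies
Definition~\ref{df:nd}. For instance $w_1w_2=w_3^2-t^{2N}$ with $\zeta_r=0$
has $m=1$ and $p=N$; the hypothesis $p\leq m$ would exclude it for $N\geq2$.
\end{exa}

\subsection{The method}
We keep from \cite{BR} the local models and the division of the proof into two
steps. In \cite{BR}, the first step starts from a glued Hermitian metric. Its
fundamental form is made harmonic, then closed, and is finally moved to the
right class. This requires Fredholm and Hodge theory in weighted spaces on the
ALE spaces and on $\cX^*$, approximate kernels for the Dolbeault Laplacians,
and a comparison of these with the true kernels. The second step glues
inverses of the Lichnerowicz operators of the pieces.

None of these tools is used below. We glue \emph{closed} forms, so that the
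class is $\Omega_t$ from the start, and only the type has to be corrected. The
correction is an exact form whose selfdual part is explicit, and
Lemma~\ref{lem:key} bounds any exact form by its selfdual part. For
$\ddb\varphi$ the selfdual part amounts to $\Delta\varphi$, so this lemma also
reduces the fourth order linear problem to an estimate for the Laplacian on
functions. These bounds lose an arbitrarily small power of $t$. Hence any
error of size a positive power of $t$ is acceptable, and this is why the
condition $p\leq m$ disappears.

Several ideas are borrowed. The proof of Lemma~\ref{lem:key} is a linear,
inhomogeneous version of the Chern-Simons argument for the decay of instantons
on a neck \cite{DK}. Correcting closed $2$-forms by means of $d^+$ is
Donaldson's approach \cite{Don}, familiar in hyperK\"ahler gluing (see for
example \cite{GC}). Vernier \cite{Ver} glued symplectic forms at $A_1$ points,
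and obtained almost K\"ahler metrics. Normalizing the trace of a $(1,1)$-form
is a classical device of Hermitian geometry \cite{Gau,Buc}. The compactness
and fixed point arguments at the end are the usual ones, see \cite{BR,Sze}.

There is also a variational approach. Pan, T\^o and Trusiani \cite{PTT} show
in any dimension that coercivity of the Mabuchi functional is open in
$\QQ$-Gorenstein smoothings, and deduce existence from the theorem of Chen and
Cheng \cite{CC}. They need no non degeneracy, but they assume coercivity on
the singular fiber, and their K\"ahler forms come from the total space.

\subsection{Organization of the paper}
Section~\ref{sec:defo} recalls the local models. In section~\ref{sec:rep} we
prove the estimate on exact forms and construct a K\"ahler form in $\Omega_t$.
In section~\ref{sec:csck} we perturb it to a CSCK metric. All singularities of
class $T$, and both kinds of families, are treated together. Local objects
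such as $\Gamma$, $\zeta$, $p$ depend on the singular point, which we omit
from the notation. Constants $C$ never depend on $t$.

\section{Deformations and gravitons}\label{sec:defo}

\subsection{Kronheimer's family}
Let $r$ be the Euclidean radius on $\CC^2/\Gamma$. We use the following facts,
due to Kronheimer \cite[\S\S2--4]{Kro}; see \cite{CS} for the identification
with $\cY$, and \cite{Suv} for the quotients by $G$. There is a family of
K\"ahler Ricci flat orbifolds $(Y_\zeta,J_\zeta,\omega_\zeta)$, called
gravitons, indexed by $\zeta\in\fh^G\oplus\fh_\CC^G$, such that $Y_0$ is the
flat cone $\CC^2/\Gamma$ and:
\begin{enumerate}
\item[(i)] For $\lambda>0$, the space $Y_{\lambda^2\zeta}$ is obtained from
$Y_\zeta$ by multiplying lengths by $\lambda$. Away from the walls, the
$Y_\zeta$ are manifolds and form a smooth, locally trivial family.
\item[(ii)] There are holomorphic maps $\pi_\zeta:Y_\zeta\to\cY_{\zeta_c}/G$.
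If $\zeta$ is on no wall and $\zeta_r$ is positive on the exceptional curves
of $\cYhat_{\zeta_c}$ (if any), then $\pi_\zeta$ identifies $Y_\zeta$ with
$\cYhat_{\zeta_c}/G$, and $[\omega_\zeta]=\zeta_r$.
\item[(iii)] For some $c_0>0$, there are diffeomorphisms $F_\zeta$ from
$\{r^2>c_0|\zeta|\}\subset\CC^2/\Gamma$ onto the complement of a compact set
in $Y_\zeta$, which commute with the homotheties and satisfy
$F_0=\mathrm{id}$. They depend smoothly on $\zeta$, including at $\zeta=0$,
and so do $F_\zeta^*J_\zeta$, $F_\zeta^*\omega_\zeta$ and
$\pi_\zeta\circ F_\zeta$.
\end{enumerate}

Let us recall the origin of the smoothness at $\zeta=0$. For $G=1$, the space
$Y_\zeta$ is the quotient by a compact group of the level set
$\mu^{-1}(\zeta)$ of a quadratic map $\mu=(\mu_r,\mu_c)$ on
$V=(\CC^2\otimes\mathrm{End}\,R)^{\Gamma_0}$, where $R$ is the regular
representation. The map $\pi_\zeta$ is given by invariant polynomials. Along
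$\mu^{-1}(0)\setminus\{0\}$ the action is free and $\mu$ is a submersion, so
$F_\zeta$ comes from the implicit function theorem and homogeneity. For
$G=\ZZ_n$, one lets $\Gamma$ act on $V$ through $\CC^2$ and a rotation of
order $n$ of the cyclic McKay graph. The construction is equivariant for this
linear isometric action, and $G$ acts freely on the gravitons whose parameter
is fixed and lies on no wall.

\subsection{The tangent graviton}\label{sec:tangent}
Write $(\Jbar,\gbar,\obar)$ for the K\"ahler structure of $\cX$. The local
isomorphism of \S\ref{sec:statement} gives a uniformizing coordinate $z$ at
$x$. At the origin, $\gbar$ is the Hermitian form $|Az|^2$ for a positive
Hermitian matrix $A$ commuting with $\Gamma$. This matrix acts on $V$ and
multiplies $\mu_c$ by $\det A$, so it extends to an automorphism of the model
family, isotopic to the identity. Replacing $z$ by $Az$ therefore multiplies
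$\zeta_c$ by $\det A$ and leaves $\zeta_r$ unchanged. Non degeneracy is
preserved by this change, and also when all the classes are multiplied by a
positive constant. So we may assume that
$$\obar=\omega_\euc+O(r),$$
and that the local isomorphism is defined on a neighborhood of $\{r\leq2\}$.
In such coordinates, $Y_{\dot\zeta}$ is called the \emph{tangent graviton}
\cite{BR}. By (i), it is the smooth limit of
$(Y_{\zeta(t)},t^{-p}\omega_{\zeta(t)})$.

Put $\eps=c_1t^{p/2}$, where $c_1$ is fixed so that
$\eps^2\geq4c_0|\zeta(t)|$. For $s\geq\eps$, define the compact domain
$$B_s=Y_{\zeta(t)}\setminus F_{\zeta(t)}(\{r>s\}).$$
A K\"ahler class is positive on curves, so (ii) identifies $B_2$
holomorphically with a domain of $M_t$, on which $\omega_{\zeta(t)}$
represents $\Omega_t$. By (iii), the maps $F_{\zeta(t)}$ trivialize our family
near $\{1\leq r\leq2\}$, smoothly up to $t=0$. The family is a submersion
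along $\cX^*$, so this trivialization extends to the complement of the sets
$\{r<1\}$ in $\cX$. In this way $M_t\setminus\bigcup B_\eps$ is identified
with $\cX\setminus\bigcup\{r\leq\eps\}$.

Define a weight $\rho$ on $M_t$ by $\rho=\eps$ on $B_\eps$, $\rho=r$ on the
\emph{neck} $\{\eps\leq r\leq1\}$, and $\rho=1$ elsewhere. For a tensor $T$,
the notation $T=O(f)$ will mean that $|\nabla^kT|\leq C_kf\rho^{-k}$ for every
$k\geq0$. The complex structure $J_t$ of $M_t$ satisfies $J_t-\Jbar=O(t)$
outside the domains $B_1$. On a neck,
\begin{equation}\label{eq:ale}
J_t-\Jbar=O(\eps^2/r^2),\qquad \omega_{\zeta(t)}-\omega_\euc=O(\eps^2/r^2).
\end{equation}
Indeed a homothety takes $Y_\zeta$ at radius $r$ to $Y_{\zeta/r^2}$ at radius
$1$, where the structure is a smooth function of the parameter. For the same
reason, it makes no difference on a neck whether $O(f)$ refers to the
graviton, to $\gbar$ or to the Euclidean metric. We use the graviton on $B_1$
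and $\gbar$ elsewhere.

\section{Representing the K\"ahler classes}\label{sec:rep}

We glue at the radius $b=\sqrt\eps$. Since $p\geq1$, we have $b\leq Ct^{1/4}$.
We also fix once and for all
\begin{equation}\label{eq:delta}
\delta=\frac1{4\max_xp_x},\qquad\text{so that}\qquad
1\leq\rho^{-\delta}\leq Ct^{-1/8}.
\end{equation}
The goal of this section is the following statement.

\begin{prop}\label{prop:kahler}
For small $t>0$ there is a K\"ahler form $\omega_t\in\Omega_t$ on $M_t$ such
that
$$\omega_t=\begin{cases}
\omega_{\zeta(t)}+O(t^{1/4}\rho^{-\delta})&\text{on each domain }B_b,\\
\obar+O(t^{1/4}\rho^{-\delta})&\text{outside these domains.}
\end{cases}$$
\end{prop}

\subsection{Background closed forms}

\begin{lemma}\label{lem:glue}
There is a closed real $2$-form $\sigma_t\in\Omega_t$, equal to
$\omega_{\zeta(t)}$ on each $B_b$, and to $\obar+O(t^{1/4})$ elsewhere.
\end{lemma}

\begin{proof}
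Since $H^2(S^3/\Gamma,\RR)=0$, we can represent a basis of $H^2(\cX^*,\RR)$ by
closed forms vanishing on the sets $\{r\leq1\}$. The first component of
$\Omega_t$ in \eqref{eq:MV} is then $[\obar+\gamma_t]$, where $\gamma_t$ is a
combination of these forms with coefficients $O(t)$.

On the fixed annulus $\{1\leq r\leq2\}$, a closed $2$-form has a primitive
which depends on it linearly and continuously in the $C^\infty$ topology:
integrate along the rays, and use Hodge theory on $S^3/\Gamma$. On
$\{b\leq r\leq2b\}$ we have $\omega_{\zeta(t)}-\obar=O(\eps^2/b^2+b)=O(b)$ by
\eqref{eq:ale}. By scaling, this form is $d\beta$ with $\beta=O(b^2)$. Fix a
function $\chi$ equal to $1$ near $1$ and to $0$ near $2$, and put
$$\sigma_t=\begin{cases}
\omega_{\zeta(t)}&\text{on }B_b,\\
\obar+d\big(\chi(r/b)\beta\big)&\text{on }\{b\leq r\leq2b\},\\
\obar+\gamma_t&\text{elsewhere.}
\end{cases}$$
This form is smooth and closed, it satisfies the estimate, and its class has
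the same components as $\Omega_t$ in \eqref{eq:MV}.
\end{proof}

Write $\sigma_t=\varpi_t+\tau_t$, where $\varpi_t$ has type $(1,1)$ and
$\tau_t$ has type $(2,0)+(0,2)$ for $J_t$. On $B_b$ we have $\tau_t=0$.
Outside these domains $J_t-\Jbar=O(t^{1/4})$, so $\varpi_t=\obar+O(t^{1/4})$
there. Therefore $\varpi_t$ is the fundamental form of a Hermitian metric
$h_t$, and
\begin{equation}\label{eq:tau}
\tau_t=O(t^{1/4})\quad\text{on }M_t.
\end{equation}

\subsection{H\"older norms}
Call a family of Riemannian metrics $g_t$ on $M_t$ \emph{admissible} if
$g_t-h_t=O(t^{1/8})$. By \S\ref{sec:tangent}, such a family has the following
properties.
\begin{enumerate}
\item[(a)] It converges smoothly to $\gbar$ on compact subsets of $\cX^*$. For
fixed $\Lambda\geq1$, the domain $(B_{\Lambda\eps},t^{-p}g_t)$ converges
smoothly to a compact domain of $Y_{\dot\zeta}$.
\item[(b)] On the necks, $g_t-g_\euc=O(r+\eps^2/r^2+t^{1/8})$. This error is
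as small as we wish on $\{\Lambda\eps\leq r\leq r_0\}$, provided that
$\Lambda$ is large and $r_0$, $t$ are small.
\end{enumerate}
It follows that the volume of $M_t$ is bounded above and below, and that
\begin{equation}\label{eq:vol}
\int_{B_s}\rho^{-2\delta}\,\vol\leq Cs^{4-2\delta}\qquad(\eps\leq s\leq1).
\end{equation}
It also follows that, for a small fixed $c_2>0$, the balls $U_y$ of center $y$
and radius $c_2\rho(y)$ have uniformly bounded geometry for the metrics
$\rho(y)^{-2}g_t$, and that $\frac12\leq\rho/\rho(y)\leq2$ on $U_y$. So
interior Schauder estimates hold on these rescaled balls with uniform
constants. We put
$$\|T\|_{k,\nu}=\sup_{y\in M_t}\rho(y)^\nu\Big(\sum_{j=0}^k\rho(y)^j
|\nabla^jT(y)|+\rho(y)^{k+\frac12}[\nabla^kT]_{\frac12,U_y}\Big),$$
where the bracket is the H\"older seminorm of exponent $\frac12$. Two
admissible families give uniformly equivalent norms. By \eqref{eq:delta},
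\begin{equation}\label{eq:loss}
\|T\|_{k,\delta}\leq\|T\|_{k,0}\leq Ct^{-1/8}\|T\|_{k,\delta}.
\end{equation}

\subsection{Exact forms and their selfdual parts}

\begin{lemma}\label{lem:key}
Let $g_t$ be admissible and $k\geq1$. There is a constant $C$ such that, for
small $t$, every exact real $2$-form $\alpha$ of class $C^{k,1/2}$ on $M_t$
satisfies
$$\|\alpha\|_{k,\delta}\leq C\|\alpha^+\|_{k,\delta},$$
where $\alpha^+$ is the selfdual part of $\alpha$ for $g_t$.
\end{lemma}

\begin{proof}
Write $\alpha=d\xi$ and assume $\|\alpha^+\|_{k,\delta}\leq1$, so that
$|\alpha^+|\leq\rho^{-\delta}$. We have the pointwise identity
$$|\alpha|^2\,\vol=2|\alpha^+|^2\,\vol-d(\xi\wedge d\xi).$$
Integrating it over $M_t$ and over $B_s$, and using \eqref{eq:vol}, we get
\begin{equation}\label{eq:stokes}
\int_{M_t}|\alpha|^2\leq C,\qquad
E(s):=\int_{B_s}|\alpha|^2\leq Cs^{4-2\delta}
+\Big|\int_{S}\xi\wedge d\xi\Big|,
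\end{equation}
where $S=\{r=s\}$.

Let us bound the boundary term. It does not change if we add a closed form to
$\xi|_S$, so we may take $\xi|_S$ coclosed for the round metric of radius $s$.
The first eigenvalue of the Hodge Laplacian on coclosed $1$-forms of the unit
sphere $S^3$ is $4$. Hence, if $\alpha_S$ is the pull-back of $\alpha$ to $S$,
$$\Big|\int_S\xi\wedge d\xi\Big|\leq\frac s2\int_S|\alpha_S|_\euc^2\,dA_\euc.$$
The pull-back of a selfdual or antiselfdual form to a hyperplane has half its
squared norm. So for the metric $g_t$ and any $\eta>0$,
$$|\alpha_S|^2\leq\tfrac12\big(|\alpha^-|+|\alpha^+|\big)^2
\leq\tfrac{1+\eta}2|\alpha|^2+C_\eta|\alpha^+|^2.$$
By the coarea formula, $E'(s)=\int_S|\alpha|^2|dr|^{-1}dA$. By (b), we can fix
$\Lambda\geq1$ and $r_0$ so that
$|\alpha_S|_\euc^2\,dA_\euc\leq(1+\eta)|\alpha_S|^2|dr|^{-1}dA$ for
$\Lambda\eps\leq s\leq r_0$ and small $t$. Choosing $\eta$ with
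$(1+\eta)^2=4/(4-\delta)$, we obtain in this range
$$E(s)\leq\frac{s}{4-\delta}E'(s)+Cs^{4-2\delta},\qquad\text{that is}\qquad
\big(s^{\delta-4}E(s)\big)'\geq-Cs^{-1-\delta}.$$
We integrate from $s$ to $r_0$. Since $E(r_0)\leq C$ by \eqref{eq:stokes}, this
gives
\begin{equation}\label{eq:morrey}
E(s)\leq Cs^{4-2\delta}\qquad(\Lambda\eps\leq s\leq r_0).
\end{equation}

We deduce that for every $y\in M_t$,
$$\rho(y)^{-4}\int_{U_y}|\alpha|^2\leq C\rho(y)^{-2\delta}.$$
Indeed, if $2\Lambda\rho(y)\leq r_0$ we apply \eqref{eq:morrey} with
$s=2\Lambda\rho(y)$, and otherwise we use the global bound in
\eqref{eq:stokes}. Finally $\alpha$ solves the elliptic system $d\alpha=0$,
$d{*\alpha}=2d\alpha^+$. The interior Schauder estimate on the rescaled balls
$U_y$, with the $L^2$ norm as lower order term, gives
$\|\alpha\|_{k,\delta}\leq C$.
\end{proof}

\subsection{The K\"ahler form}

\begin{proof}[Proof of Proposition~\ref{prop:kahler}]
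The operator $f\mapsto(\ddb f\wedge\varpi_t)/\varpi_t^2$ on real functions has
the symbol of a Laplacian, hence index $0$. By the maximum principle, its
kernel consists of the constants, and its image contains no nonzero constant.
So the constants are a complement of the image. Starting from any closed real
$(1,1)$-form in $\Omega_t$ and adding a suitable $\ddb f$, we obtain a closed
real $(1,1)$-form $\omega_t\in\Omega_t$ such that
$$\omega_t\wedge\varpi_t=\lambda\varpi_t^2\quad
\text{for a constant }\lambda.$$
No estimate on $f$ is needed. Since $\omega_t$ and $\sigma_t$ are
cohomologous,
$$\lambda\int\varpi_t^2=\int\omega_t\wedge\sigma_t=\int\sigma_t^2
=\int\varpi_t^2+\int\tau_t^2,$$
and so $|\lambda-1|\leq Ct^{1/2}$ by \eqref{eq:tau}.

The selfdual forms of $h_t$ are spanned by $\varpi_t$ and the forms of type
$(2,0)+(0,2)$. Thus $\sigma_t$ is selfdual and $\omega_t^+=\lambda\varpi_t$.
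The exact form $\omega_t-\sigma_t$ therefore has selfdual part
$$(\lambda-1)\varpi_t-\tau_t=O(t^{1/4}).$$
Lemma~\ref{lem:key} gives $\omega_t-\sigma_t=O(t^{1/4}\rho^{-\delta})$, which
is the required estimate by Lemma~\ref{lem:glue}. By \eqref{eq:delta} and
\eqref{eq:tau} we also get $\omega_t-\varpi_t=O(t^{1/8})$, so $\omega_t$ is
positive for small $t$.
\end{proof}

The last estimate shows that the metrics $g_t$ with K\"ahler forms $\omega_t$
are admissible. We use them from now on.

\section{CSCK metrics}\label{sec:csck}

Denote by $\tr$ the trace with respect to $\omega_t$, and by $\Ric_t$ the
Ricci form of $\omega_t$. Put $\Delta=\tr\ddb$, which is half the operator
$\mathrm{div}\,\mathrm{grad}$. We normalize the scalar curvature as the trace
of the Ricci form, and we set $\kappa=\scal(\obar)$.

\subsection{Curvature estimates}
By Proposition~\ref{prop:kahler}, the structure $(J_t,g_t)$ differs by
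$O(t^{1/4}\rho^{-\delta})$ from a Ricci flat one on $B_b$, and from
$(\Jbar,\gbar)$ elsewhere. The curvatures then differ by
$O(t^{1/4}\rho^{-2-\delta})$. Since the curvature of $\gbar$ is $O(1)$, and
$\kappa=O(b^2\rho^{-2})$ on $B_b$, we obtain
\begin{equation}\label{eq:curv}
\Ric_t=O(1+t^{1/8}\rho^{-2}),\qquad
\|\scal(\omega_t)-\kappa\|_{0,\delta+2}\leq Ct^{1/4}.
\end{equation}

Let $\cE_t$ be the Banach space of forms $\alpha=\ddb\varphi$, with
$\varphi\in C^{4,1/2}(M_t,\RR)$, endowed with the norm
$\|\alpha\|_{2,\delta}$. If $\omega_t+\alpha$ is positive, then
\begin{align*}
\scal(\omega_t+\alpha)
&=\tr_{\omega_t+\alpha}\Big(\Ric_t-\ddb\log
\frac{(\omega_t+\alpha)^2}{\omega_t^2}\Big)\\
&=\scal(\omega_t)-\Delta\tr\alpha-\langle\Ric_t,\alpha\rangle+N_t(\alpha),
\end{align*}
where $N_t$ and its differential vanish at $0$. On the rescaled balls $U_y$,
the first line is a smooth map of $\alpha$, from a fixed neighborhood of $0$
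in $C^{2,1/2}$ to $C^{0,1/2}$, with uniformly bounded second differential.
Scaling back, we find
\begin{equation}\label{eq:quad}
\|N_t(\alpha)-N_t(\alpha')\|_{0,\delta+2}\leq
C\big(\|\alpha\|_{2,0}+\|\alpha'\|_{2,0}\big)\|\alpha-\alpha'\|_{2,\delta},
\end{equation}
as long as $\|\alpha\|_{2,0}$ and $\|\alpha'\|_{2,0}$ are below a fixed small
constant.

\subsection{Construction of the metrics}
The linear result that we need is the following; it is proved in
\S\ref{sec:linear}.

\begin{prop}\label{prop:linear}
For small $t>0$, the operator
$$P_t:\cE_t\times\RR\longrightarrow C^{0,1/2}(M_t,\RR),\qquad
P_t(\alpha,v)=\Delta\tr\alpha+\langle\Ric_t,\alpha\rangle+v,$$
is an isomorphism, and
$\|\alpha\|_{2,\delta}+|v|\leq C\|P_t(\alpha,v)\|_{0,\delta+2}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The equation $\scal(\omega_t+\alpha)=\kappa+v$ says that $(\alpha,v)$ is a
fixed point of
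$$\Phi_t(\alpha,v)=P_t^{-1}\big(\scal(\omega_t)-\kappa+N_t(\alpha)\big).$$
By \eqref{eq:curv}, the norm of $\Phi_t(0,0)$ is at most $C_1t^{1/4}$ for some
constant $C_1$. On the closed ball of radius $2C_1t^{1/4}$ in
$\cE_t\times\RR$, we have $\|\alpha\|_{2,0}\leq Ct^{1/8}$ by \eqref{eq:loss}.
So $\omega_t+\alpha$ is positive, and by \eqref{eq:quad} the Lipschitz
constant of $\Phi_t$ on this ball is at most $Ct^{1/8}$, which is less than
$\frac12$ for small $t$. Hence $\Phi_t$ is a contraction of the ball into
itself. Its fixed point gives a CSCK metric
$\tilde\omega_t=\omega_t+\alpha\in\Omega_t$, with
$$\|\tilde\omega_t-\omega_t\|_{2,0}\leq Ct^{1/8}.$$
Together with (a), this proves both convergence statements in $C^{2,1/2}$. By
interior elliptic regularity for the CSCK equation, $\tilde\omega_t$ is smooth
and the convergence holds in $C^\infty$.
\end{proof}

\subsection{The linear estimate}\label{sec:linear}
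We begin with the Laplacian on functions.

\begin{lemma}\label{lem:max}
There are a compact set $K\subset\cX^*$ and a constant $C$ such that, for
small $t$ and all $u\in C^{2,1/2}(M_t,\RR)$,
$$\|u\|_{2,\delta}\leq C\big(\|\Delta u\|_{0,\delta+2}+\sup_K|u|\big).$$
\end{lemma}

\begin{proof}
For the Euclidean metric,
$\Delta r^{-\delta}=-\frac12\delta(2-\delta)r^{-2-\delta}$. By (b), we can
therefore fix $\Lambda\geq1$ and $r_0<1$ such that, for $g_t$ with $t$ small,
$$\Delta r^{-\delta}\leq-\tfrac\delta2\,r^{-2-\delta}\quad\text{on }
\{\Lambda\eps\leq r\leq r_0\}.$$
Put $K=\{\rho\geq r_0\}$, and assume
$\|\Delta u\|_{0,\delta+2}+\sup_K|u|\leq1$. Let $\ell$ be the maximum of $|u|$
on $\{r=\Lambda\eps\}$. The maximum principle gives
\begin{equation}\label{eq:barrier}
|u|\leq\big(2/\delta+\ell(\Lambda\eps)^\delta\big)r^{-\delta}\quad\text{on }
\{\Lambda\eps\leq r\leq r_0\}.
\end{equation}

On $B_{2\Lambda\eps}$ there is a function $\psi$ with $\Delta\psi\geq1$ and
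$|\psi|\leq C\eps^2$: solve $\Delta\psi=2$ on the limit domain in (a), and
rescale. The functions $\pm u+\eps^{-2-\delta}\psi$ are subharmonic. Using
\eqref{eq:barrier} on the boundary $\{r=2\Lambda\eps\}$, we get
$$\ell\leq\sup_{B_{2\Lambda\eps}}|u|\leq2^{-\delta}\ell+C\eps^{-\delta}.$$
Thus $\ell\leq C\eps^{-\delta}$. The last two displays now give
$|u|\leq C\rho^{-\delta}$ on $M_t$, and the lemma follows from the Schauder
estimates on the balls $U_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The operator $\varphi\mapsto P_t(\ddb\varphi,0)$ is $\Delta^2$ plus lower
order terms, so it has index $0$. Dividing by the constants and adding the
variable $v$, we see that $P_t$ has index $0$. It is therefore enough to prove
the estimate.

For $\alpha\in\cE_t$ we have $\alpha^+=\frac12(\tr\alpha)\omega_t$. So
Lemmas~\ref{lem:key} and~\ref{lem:max} give
\begin{equation}\label{eq:apriori}
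\|\alpha\|_{2,\delta}\leq C\|\tr\alpha\|_{2,\delta}\leq
C\big(\|\Delta\tr\alpha\|_{0,\delta+2}+\sup_K|\alpha|\big).
\end{equation}
If the estimate fails, there are $t_j\to0$ and $(\alpha_j,v_j)$ with
$$\|\alpha_j\|_{2,\delta}+|v_j|=1,\qquad
\|P_{t_j}(\alpha_j,v_j)\|_{0,\delta+2}\to0.$$
Along a subsequence, $v_j\to v$, and $\alpha_j\to\alpha$ in $C^2$ on compact
subsets of $\cX^*$. The limit is a real $(1,1)$-form with zero periods, such
that $|\alpha|\leq Cr^{-\delta}$ near the singular points. For the metric
$\obar$, it satisfies
\begin{equation}\label{eq:limit}
d\alpha=0,\qquad\Delta\tr\alpha+\langle\Ric(\obar),\alpha\rangle+v=0.
\end{equation}

We claim that $\alpha=0$ and $v=0$. In a uniformizing chart, the equations
\eqref{eq:limit} hold across the origin in the sense of distributions: they
have order at most two, so cutting off a test form at radius $s$ produces an
error at most $Cs^{2-\delta}$. Locally $\alpha$ is then $\ddb$ of a
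distribution, which solves an elliptic equation with smooth coefficients. Thus
$\alpha$ is a smooth orbifold form. It is exact, because
$H^2(\cX,\RR)=H^2(\cX^*,\RR)$. By Hodge theory on compact K\"ahler orbifolds
\cite{Bai}, we have $\alpha=\ddb\varphi$ for a real function $\varphi$ on
$\cX$. Since $\obar$ is CSCK, the second equation in \eqref{eq:limit} reads
$$\cD^*\cD\varphi+v=0,\qquad\text{where }\cD=\bar\partial\nabla^{1,0},$$
by the Lichnerowicz formula \cite[\S4.1]{Sze}. Integration over $\cX$ gives
$v=0$, and integration against $\varphi$ then shows that $\nabla^{1,0}\varphi$
is a holomorphic vector field. It vanishes by hypothesis, and the claim
follows.

Finally, $\|\langle\Ric_{t_j},\alpha_j\rangle\|_{0,\delta+2}\to0$. Indeed, for
any fixed $s>0$, the points with $\rho\leq s$ contribute at most
$C(s^2+t_j^{1/8})$ to this norm by \eqref{eq:curv}, and the contribution of
the other points tends to zero by the claim. Since $v_j\to0$, we deduce that
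$\|\Delta\tr\alpha_j\|_{0,\delta+2}\to0$. Now \eqref{eq:apriori} gives
$\|\alpha_j\|_{2,\delta}\to0$, which contradicts the normalization.
\end{proof}

\end{document}
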